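\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On Watanabe's relation between character values of symmetric groups and its derivation from Frobenius' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\lmb}{\lambda}
\newcommand{\Lmb}{\Lambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\coef}{coef}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{eg}{Example}

\begin{document}
\maketitle

In this paper, we give a short proof of Watanabe's relation between character values of symmetric groups.
It consists of one substitution: in Frobenius' formula, we set $m$ of the variables equal to the $m$-th roots of unity.
The same substitution also gives a version of the relation for arbitrary cycle types,
and recovers Watanabe's Bernstein-type expression for his operators.

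\section{Introduction}
For $n \leq 7$, the degrees of the irreducible characters of $S_{n-2}$ turn up again in the character table of $S_n$, in the column of a transposition.
Watanabe \cite{Wat} traced this coincidence to a relation valid for all $n$.
If no part of $\mu$ is divisible by $m$, his relation writes $\chi_\lmb(\mu \cup (m))$ as a signed sum of values $\chi_\kappa(\mu)$,
where the $\kappa$ arise by inserting into the maya diagram of $\lmb$ one integer from each residue class modulo $m$.
This sum is in general different from the one in the Murnaghan--Nakayama formula.

We know of two proofs of the relation, both in \cite{Wat}.
The first \cite[\S 2.3]{Wat} has two halves.
A sign-reversing involution on products of anticommuting operators shows that the insertion commutes with the removal of rim hooks whose length is not divisible by $m$.
The case $|\lmb|=m$ is then settled separately, by passing to the conjugate diagram, showing that only hooks contribute,
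and comparing signs with the character values at an $m$-cycle.
The second proof \cite[Theorem 3.1 and the remark after it]{Wat} obtains these two halves from an operator identity.
That identity is proved by normally ordering a product of $m$ generating series of Bernstein operators,
checking that the product can be specialized at roots of unity, averaging over all such specializations, and determining a constant.

The purpose of this paper is to show that the relation can be read off directly from Frobenius' formula,
which gives $\chi_\lmb(\mu)$ as a coefficient of the Vandermonde product $\Delta$ times the power sum $p_\mu$.
Adjoin the $m$-th roots of unity to the variables $z_j$.
Then $p_\mu$ does not change, because no part of $\mu$ is divisible by $m$,
while $\Delta$ acquires, up to a constant, the factor $\prod_j (1-z_j^m)=1-p_m+\cdots$.
The term $-p_m$ supplies both the additional $m$-cycle and the sign in the relation.
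The whole argument concerns a single polynomial, and it needs no commutation relation, no involution and no base case.

The use of roots of unity to pick out residue classes is not new.
It is present in Watanabe's second proof, which is the closest predecessor of ours;
there the roots are substituted for the parameters of operator-valued series.
The value of an alternating polynomial at the roots of unity, which we rederive in the form we need, goes back to Littlewood and Richardson \cite{LR}.
For recent work on such specializations see \cite{AK}, and also \cite{Mar}, where free variables are kept alongside the roots of unity.
We also mention that, for $m=2$ and $\lmb$ a hook, the relation is contained in a later theorem of Bessenrodt \cite{Bes}.

In section 2 we recall Frobenius' formula, try the substitution on a small example, and prove the relation.
We then extend it to all $\mu$.
In section 3, which is not needed for the main result, we deduce the operator identity mentioned above.
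The analogues in \cite{Wat} for projective characters and Brauer algebras are not discussed here.

\section{Irreducible characters of symmetric groups}
\subsection{Preliminaries}
We follow the notation of \cite{Wat}.
The size and the length of a partition $\lmb$ are written $|\lmb|$ and $\ell(\lmb)$.
For partitions $\lmb$ and $\mu$ of $n$, we write $\chi_\lmb(\mu)$ for the value at cycle type $\mu$ of the irreducible character of $S_n$ indexed by $\lmb$.
The partition $\mu \cup (m)$ has the parts of $\mu$ and one more part $m$.

\begin{defn}
The maya diagram of a partition $\lmb$ is the infinite sequence $[x_1, x_2, \ldots]$ given by $x_i=\lmb_i-i$, where $\lmb_i=0$ for $i>\ell(\lmb)$.
\end{defn}

We identify a partition with its maya diagram, whose size is thus $\sum_i (x_i+i)$.
Let $F$ be the space of formal $\CC$-linear combinations of maya diagrams.
Any integer sequence $x=[x_1,x_2,\ldots]$ with $x_i=-i$ for large $i$ represents an element of $F$:
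it is zero if two terms are equal, and otherwise it is its decreasing rearrangement times the sign of the rearranging permutation.
We extend $\chi_\kappa(\mu)$ linearly in $\kappa$, so that $\chi_x(\mu)$ is defined whenever $\sum_i (x_i+i)=|\mu|$.

For an ordered list of variables $z=(z_1,\ldots,z_N)$ put
\[
\Delta(z)=\prod_{i<j}(z_i-z_j), \qquad p_r(z)=\sum_j z_j^r, \qquad p_\mu(z)=\prod_{i=1}^{\ell(\mu)} p_{\mu_i}(z).
\]
The only fact about characters that we use is Frobenius' formula.

\begin{thm}[Frobenius]
Let $\mu$ be a partition and let $x=[x_1,x_2,\ldots]$ be an integer sequence with $x_i=-i$ for $i>N$.
The coefficient of $z_1^{x_1+N}\cdots z_N^{x_N+N}$ in $\Delta(z)p_\mu(z)$ is $\chi_x(\mu)$ if $\sum_i(x_i+i)=|\mu|$, and zero otherwise.
\label{frob}
\end{thm}

The formula is usually stated for decreasing $x$ (\cite[\S 4.1]{FH}, \cite[\S I.7]{Mac}).
It then holds for all $x$, since both sides are alternating in $x_1,\ldots,x_N$, and both vanish if one of these numbers is less than $-N$:
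in that case an exponent is negative and $x$ has a repeated term.

\subsection{A motivating example}
One of the coincidences between $S_6$ and $S_4$ is $\chi_{42}(21^4)=\chi_{21^2}(1^4)$.
To see why it holds, let $G(w_1,w_0)$ be the coefficient of $z_1^5z_2^2$ in
\[
\Delta(w_1,w_0,z_1,z_2)\,(w_1+w_0+z_1+z_2)^4 .
\]
The four exponents of a monomial occurring here are distinct and add up to $10$, so in $G$ the exponents are $3$ and $0$.
Theorem \ref{frob} gives $G=\chi_{21^2}(1^4)\,(w_0^3-w_1^3)$, whence $G(-1,1)=2\chi_{21^2}(1^4)$.
But if we put $(w_1,w_0)=(-1,1)$ at the outset, the polynomial becomes
\[
-2\,(1-z_1^2)(1-z_2^2)\,\Delta(z_1,z_2)\,(z_1+z_2)^4 .
\]
Its part of degree $7$ is $2\Delta p_2p_1^4$, so $G(-1,1)=2\chi_{42}(21^4)$.
The general proof is the same calculation.

\subsection{Main result}
Fix a positive integer $m$.
For $k \in \ZZ$, Watanabe's linear operator $\phi_k=\phi_k^{(m)}$ on $F$ is given on maya diagrams by
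\begin{equation}
\phi_k([x_1,x_2,\ldots])=\sum_{a}\,[a_{m-1},\ldots,a_0,x_1,x_2,\ldots]-m .
\label{defphi}
\end{equation}
Here ``$-m$'' subtracts $m$ from every term of each sequence,
and $a=(a_0,\ldots,a_{m-1})\in\ZZ^m$ is subject to $a_i \equiv i \pmod m$ for all $i$ and to $\sum_i a_i=\binom m2-km$.
The sum is finite, because the $a_i$ in a nonzero summand are bounded below.

\begin{thm}[{Watanabe \cite[Theorem 2.2]{Wat}}]
If $|\lmb|=n$, $|\mu|=n-m$ and no part of $\mu$ is divisible by $m$, then
\[
\chi_\lmb(\mu\cup(m))=\chi_{-\phi_1(\lmb)}(\mu).
\]
\label{mainthm}
\end{thm}

\begin{eg}
Take $m=3$ and $\lmb=(3,3)=[2,1,-3,-4,\ldots]$.
The only nonzero summand of $\phi_1(\lmb)$ is
\[
[-1,-2,3,2,1,-3,-4,\ldots]-3=[0,-1,-2,-4,-5,\ldots]=(1,1,1).
\]
So $\chi_{3^2}(31^3)=-\chi_{1^3}(1^3)=-1$ and $\chi_{3^2}(321)=-\chi_{1^3}(21)=1$.
\end{eg}

For the proof, write $\lmb=[x_1,x_2,\ldots]$ and choose a positive multiple $N$ of $m$ with $N\geq\ell(\lmb)$.
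Take variables $w=(w_{m-1},\ldots,w_0)$ and $z=(z_1,\ldots,z_N)$,
and let $\coef_\lmb$ extract the coefficient of $z_1^{x_1+N}\cdots z_N^{x_N+N}$.
Let $\zeta$ be the list of the $m$ complex $m$-th roots of unity, in any order.

\begin{proof}[Proof of Theorem \ref{mainthm}]
We evaluate the alternating polynomial
\[
G(w)=\coef_\lmb\bigl(\Delta(w,z)\,p_\mu(w,z)\bigr)
\]
at $w=\zeta$ in two ways.
By Frobenius' formula in $m+N$ variables,
\begin{equation}
G(w)=\sum_{a}\chi_{[a_{m-1},\ldots,a_0,x_1,x_2,\ldots]-m}(\mu)\; w_{m-1}^{a_{m-1}+N}\cdots w_0^{a_0+N},
\label{expand}
\end{equation}
summed over all $a\in\ZZ^m$ with $\sum_i a_i=\binom m2+|\mu|-|\lmb|$.
Replace every exponent in $G$ by its remainder modulo $m$.
This does not change the value at $\zeta$.
The new polynomial is alternating and has degree less than $m$ in each of its $m$ variables, so it is $c\,\Delta(w)$,
where $c$ is its coefficient of $w_{m-1}^{m-1}\cdots w_1^1w_0^0$.
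The terms of (\ref{expand}) contributing to $c$ are those with $a_i\equiv i \pmod m$ for all $i$, exactly as in (\ref{defphi}).
Hence
\[
G(\zeta)=\chi_{\phi_1(\lmb)}(\mu)\,\Delta(\zeta).
\]

On the other hand, $\prod_{\xi^m=1}(\xi-z_j)=(-1)^{m-1}(1-z_j^m)$ and $(m-1)N$ is even,
so $\Delta(\zeta,z)=\Delta(\zeta)\Delta(z)\prod_j(1-z_j^m)$.
Putting this into the definition of $G(\zeta)$ and cancelling $\Delta(\zeta)\neq0$, we get
\begin{equation}
\chi_{\phi_1(\lmb)}(\mu)=\coef_\lmb\Bigl(\Delta(z)\,p_\mu(\zeta,z)\prod_j(1-z_j^m)\Bigr).
\label{key}
\end{equation}
Since $p_r(\zeta)=0$ for $m\nmid r$, the hypothesis on $\mu$ gives $p_\mu(\zeta,z)=p_\mu(z)$.
Since $|\lmb|=|\mu|+m$, only the part of degree $m$ of $\prod_j(1-z_j^m)$ contributes, and this part is $-p_m(z)$.
So the right-hand side of (\ref{key}) is $-\coef_\lmb(\Delta\, p_\mu\, p_m)=-\chi_\lmb(\mu\cup(m))$.
\end{proof}

The derivation of (\ref{key}) made no use of the hypothesis on the parts of $\mu$,
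and the size of $\mu$ entered only through the value of $\sum_i a_i$ in (\ref{expand}).
If $|\mu|=|\lmb|-km$, that value is $\binom m2-km$, the one in the definition of $\phi_k$.
We have therefore proved that, for every $k\in\ZZ$ and every partition $\mu$ of $|\lmb|-km$,
\begin{equation}
\chi_{\phi_k(\lmb)}(\mu)=\coef_\lmb\Bigl(\Delta(z)\,p_\mu(\zeta,z)\prod_j(1-z_j^m)\Bigr).
\label{keyk}
\end{equation}
This gives the relation for an arbitrary cycle type.

\begin{thm}
Let $|\lmb|=n$, let $\mu$ be any partition of $n-m$, and put $I=\{i\leq\ell(\mu) : m\mid\mu_i\}$.
For $J\subseteq I$, let $\mu^J$ be $\mu$ with the parts indexed by $J$ deleted, and put $k(J)=1+\sum_{i\in J}\mu_i/m$.
Then
\[
\chi_\lmb(\mu\cup(m))=-\sum_{J\subseteq I}(-m)^{\#J}\,\chi_{\phi_{k(J)}(\lmb)}(\mu^J).
\]
\label{general}
\end{thm}

\begin{proof}
The power sum $p_r(z)$ equals $p_r(\zeta,z)-m$ if $m\mid r$, and $p_r(\zeta,z)$ otherwise.
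Hence
\[
p_\mu(z)=\sum_{J\subseteq I}(-m)^{\#J}p_{\mu^J}(\zeta,z).
\]
Multiply by $\Delta(z)\prod_j(1-z_j^m)$ and apply $\coef_\lmb$.
The left-hand side becomes $-\chi_\lmb(\mu\cup(m))$ as before.
On the right-hand side use (\ref{keyk}), noting that $|\mu^J|=n-k(J)m$.
\end{proof}

When $\mu_i=m$ for all $i\in I$, collecting the subsets $J$ by cardinality gives \cite[Theorem 2.3]{Wat}.
Watanabe remarks there that his commutation relations also lead to expansions for the other cycle types.

\section{Relation with Bernstein operator}
Let $\Lmb$ be the algebra of symmetric functions over $\CC$ in $X=(X_1,X_2,\ldots)$.
We write $s_\lmb$, $h_r$ and $e_r$ for the Schur, complete and elementary symmetric functions, with $h_r=0$ for $r<0$,
and put $f\circ p_m=f(X_1^m,X_2^m,\ldots)$.
Let $\langle\,,\rangle$ be the bilinear form for which the $s_\lmb$ are orthonormal, and let $f^\perp$ be adjoint to multiplication by $f$.
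We identify $F$ with $\Lmb$ through $\lmb\mapsto s_\lmb$.
We shall use the standard formulae \cite[\S\S I.3--I.5, I.7]{Mac}
\begin{gather}
\langle s_\lmb,p_\mu\rangle=\chi_\lmb(\mu),\qquad
\langle s_\lmb,f\rangle=\coef_\lmb\bigl(\Delta(z)f(z)\bigr),
\label{hall}\\
f(Y,X)=\sum_\nu s_\nu(Y)\,(s_\nu^\perp f)(X),\qquad
\sum_\nu s_\nu(Y)s_\nu(X)=\prod_{i,j}\frac1{1-Y_iX_j}.
\label{cauchy}
\end{gather}

In this language (\ref{keyk}) computes the adjoint of $\phi_k$, and so determines $\phi_k$ itself.
For $m=1$ the right-hand side below is Bernstein's creation operator $B_{-k}$.

\begin{thm}[{Watanabe \cite[Theorem 3.1]{Wat}}]
For every $k\in\ZZ$,
\[
\phi_k=\sum_{i\geq0}(-1)^i\,(h_{i-k}\circ p_m)\,(e_i\circ p_m)^\perp .
\]
\end{thm}

\begin{proof}
Put $Y=\zeta$ in (\ref{cauchy}).
The second formula gives $\sum_\nu s_\nu(\zeta)s_\nu=\prod_j(1-X_j^m)^{-1}=\sum_r h_r\circ p_m$,
and then the first gives $f(\zeta,X)=\sum_r(h_r\circ p_m)^\perp f$.
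Also $\prod_j(1-X_j^m)=\sum_i(-1)^ie_i\circ p_m$.
By (\ref{hall}), equation (\ref{keyk}) now reads
\[
\langle\phi_k(s_\lmb),p_\mu\rangle
=\sum_{i,r\geq0}(-1)^i\bigl\langle s_\lmb,\,(e_i\circ p_m)(h_r\circ p_m)^\perp p_\mu\bigr\rangle
\qquad(|\mu|=|\lmb|-km).
\]
For reasons of degree, only the terms with $r=i-k$ survive.
Taking adjoints, we see that the two operators in the theorem send $s_\lmb$ to elements having the same pairing with each such $p_\mu$.
Both elements are homogeneous of degree $|\lmb|-km$, and these $p_\mu$ span that component of $\Lmb$, so the elements are equal.
\end{proof}

\end{document}
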